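\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The $d\times 2d$ conjecture follows from the conference matrix conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fallon and Iverson conjectured that $\mathbb{C}^d$ contains an equiangular tight frame of $2d$ vectors for every $d$.
We prove that this holds for every $d$ provided real conference matrices exist in all admissible orders.
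The main step is unconditional: skew Hadamard matrices of orders $v+1$ and $w+1$ produce such a frame in dimension $vw$.
We also give a closed formula in dimension $k^2+1$ for every Hadamard order $k\geq2$.
The product construction covers $d=77$ and $d=133$, the last two dimensions below $150$ that lacked a construction.
\end{abstract}

\section{Introduction}

How should $n$ lines through the origin of $\mathbb{C}^d$ be placed so that the smallest angle between two of them is as large as possible?
Welch~\cite{Welch} gave an upper bound on this angle.
Unit vectors whose spans attain the bound form a $d\times n$ \textbf{equiangular tight frame (ETF)}: their pairwise inner products share one modulus, and their outer products sum to a multiple of the identity.
Most known ETFs come from combinatorial designs and inherit their arithmetic restrictions; see~\cite{FM}.
The case $n=2d$ appears to have no restrictions at all.

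\begin{conjecture}[$d\times 2d$ conjecture; see~\cite{FI}]
\label{conj.etf}
A complex $d\times 2d$ ETF exists in each dimension $d$.
\end{conjecture}

Iverson, Jasper, and Mixon~\cite{IJM} certified this by computer for $d\leq165$.
They also noted that the skew Hadamard conjecture would settle every $d\not\equiv1\bmod 4$, and they asked for a conditional proof in the remaining residue class.
We give one.
Our hypothesis is the classical conjecture that the known necessary conditions for real conference matrices are sufficient.

\begin{conjecture}[conference matrix conjecture; see~\cite{KS}]
\label{conj.conf}
A real conference matrix of order $n$ exists whenever
\begin{itemize}
\item[(a)] $n\equiv0\bmod4$, or
\item[(b)] $n\equiv2\bmod4$ and $n-1$ is a sum of two squares.
\end{itemize}
\end{conjecture}

Part (a) is equivalent to the skew Hadamard conjecture.

\begin{theorem}
\label{thm.main}
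Conjecture~\ref{conj.conf} implies Conjecture~\ref{conj.etf}.
Moreover, Conjecture~\ref{conj.conf}(a) alone yields a $d\times 2d$ ETF for every $d$ that is even or has a prime factor congruent to $3\bmod4$, and hence for a set of $d$ of density one.
\end{theorem}

The difficulty is the condition on two squares in (b).
For example, conference matrices of orders $d+1$ and $2d$ both fail to exist when $d=161$, and so the usual ways of turning one conference matrix into an ETF cannot reach this dimension.
However, a number $d\equiv1\bmod4$ that is not a sum of two squares always factors as $d=vw$ with $v\equiv w\equiv3\bmod4$.
Our main construction uses one conference matrix for each factor.

\begin{theorem}
\label{thm.product}
If $v\equiv w\equiv3\bmod4$ and skew Hadamard matrices of orders $v+1$ and $w+1$ exist, then a complex $vw\times2vw$ ETF exists.
\end{theorem}

The case $w=3$ is a recent theorem of Glazyrin~\cite{Glazyrin}, and the case $v=w$ follows from~\cite{IJM} and a product of Belevitch~\cite{Belevitch,Turyn}.
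The remaining cases appear to be new.
Theorem~\ref{thm.product} is unconditional, but we emphasize that we do not prove Conjecture~\ref{conj.etf} unconditionally.

\subsection{Outline}

Section~\ref{sec.background} collects the earlier results that we use.
In Section~\ref{sec.tilted}, we introduce a continuous relaxation of real conference matrices, show that these matrices can be doubled into ETFs, and write down examples of order $k^2+1$.
Section~\ref{sec.products} constructs examples of order $vw$.
There the problem reduces to four equations in four angles, regardless of the size of $v$ and $w$, and we solve these by a topological argument.
Section~\ref{sec.consequences} deduces Theorems~\ref{thm.main} and~\ref{thm.product} and records what they give in small dimensions.
Section~\ref{sec.discussion} lists open problems.

\subsection{Notation and nomenclature}

We write $I$ for an identity matrix, $J$ for an all-ones matrix, $\mathbf{1}$ for an all-ones vector, and $\mathrm{i}$ for the imaginary unit.
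A $d\times2d$ ETF has Gram matrix $I+(2d-1)^{-1/2}S$, where $S$ is its \textit{signature matrix}.
A matrix $S\in\mathbb{C}^{2d\times2d}$ arises in this way precisely when it is self-adjoint, has zero diagonal and unimodular entries elsewhere, and satisfies $S^2=(2d-1)I$.
Following~\cite{IJM}, we call a $d\times2d$ matrix \textit{$2$-circulant} if both of its $d\times d$ blocks are circulant.

\section{Background}
\label{sec.background}

\subsection{Conference matrices}

A \textbf{conference matrix} of order $n$ is a real matrix $C$ with zero diagonal and entries $\pm1$ elsewhere such that $CC^\top=(n-1)I$.
After changing the signs of some rows and columns, $C$ is symmetric if $n\equiv2\bmod4$ and skew-symmetric if $n\equiv0\bmod4$; see~\cite{DGS}.
In the first case, $n-1$ must be a sum of two squares~\cite{Belevitch}.
In the second, $C+I$ is a \textbf{skew Hadamard matrix}, and every skew Hadamard matrix has this form.
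Paley~\cite{Paley} constructed a conference matrix of order $q+1$ for each odd prime power $q$.

A skew-symmetric conference matrix of order $v+1$ can be normalized to $\left[\begin{smallmatrix}0&\mathbf{1}^\top\\-\mathbf{1}&T\end{smallmatrix}\right]$.
We call $T$ a \textbf{skew core} of order $v$.
It has zero diagonal and entries $\pm1$ elsewhere, and it satisfies
\begin{equation}
\label{eq.core}
T^\top=-T,\qquad T\mathbf{1}=0,\qquad T^2=J-vI.
\end{equation}
In particular, $T$ is normal, it commutes with $J$, and its eigenvalues on $\mathbf{1}^\perp$ are $\pm\mathrm{i}\sqrt{v}$.
Paley's skew core is circulant when $v$ is prime.

\subsection{Known constructions}

\begin{proposition}
\label{prop.known}
A complex $d\times2d$ ETF exists in each of the following situations:
\begin{itemize}
\item[(a)] a conference matrix of order $2d$ exists (see~\cite[Section~2.1]{IJM});
\item[(b)] a conference matrix of order $d+1$ exists~\cite[Corollary~11]{IJM};
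\item[(c)] $d$ is even and a $\frac d2\times d$ ETF exists~\cite[Theorem~6]{FI};
\item[(d)] $d=3v$ and a skew Hadamard matrix of order $v+1$ exists~\cite[Theorem~3]{Glazyrin}.
\end{itemize}
\end{proposition}

Glazyrin~\cite{Glazyrin} also showed how to multiply the dimension by $q+1$ for an odd prime power $q$, and how to pass from $2d-1$ to its powers.
We will use the following special case of~\cite[Theorem~23]{IJM}.

\begin{proposition}
\label{prop.circ}
Suppose the signature matrix of a $d\times2d$ ETF consists of four circulant $d\times d$ blocks, and the two diagonal blocks sum to zero.
Then it is the signature matrix of a $2$-circulant ETF.
\end{proposition}

\section{Doubling tilted conference matrices}
\label{sec.tilted}

In a conference matrix, each pair $(C_{ij},C_{ji})$ with $i\neq j$ is one of four points on a circle of radius $\sqrt2$.
We allow the whole circle.

\begin{definition}
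A \textbf{tilted conference matrix} of order $d$ is a matrix $Z\in\mathbb{R}^{d\times d}$ such that
\[
Z_{ii}=0\ \text{ for all } i,
\qquad
Z_{ij}^2+Z_{ji}^2=2\ \text{ for all } i\neq j,
\qquad
ZZ^\top=(d-1)I.
\]
\end{definition}

Write $Z=X+Y$ with $X$ symmetric and $Y$ skew-symmetric.
Then the middle condition says that $X+\mathrm{i}Y$ is unimodular off the diagonal.
The next result is a variant of the doubling of Fallon and Iverson~\cite{FI}.

\begin{theorem}
\label{thm.doubling}
Let $Z=X+Y$ be a tilted conference matrix of order $d$, and put $A:=X+\mathrm{i}Y$.
Then
\[
S:=\left[\begin{array}{cc}A&\overline{A}+\mathrm{i}I\\ \overline{A}-\mathrm{i}I&-A\end{array}\right]
\]
is the signature matrix of a $d\times2d$ ETF.
If $Z$ is circulant, then this ETF can be taken to be $2$-circulant.
\end{theorem}

\begin{proof}
Both $A$ and $\overline{A}$ are self-adjoint with zero diagonal and unimodular entries elsewhere, and so the same is true of $S$.
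Since $ZZ^\top=Z^\top Z$, the matrices $X$ and $Y$ commute, and hence so do $A$ and $\overline{A}$.
Thus the off-diagonal blocks of $S^2$ vanish.
Each diagonal block equals
\[
A^2+\overline{A}^2+I=2(X^2-Y^2)+I=2ZZ^\top+I=(2d-1)I.
\]
The last claim follows from Proposition~\ref{prop.circ}.
\end{proof}

\begin{example}
\label{ex.one}
Let $T$ be a skew core of order $v$, and put $Z:=\cos\theta\,T+\sin\theta\,(J-I)$ with $\sin\theta=1/\sqrt{v-1}$.
The eigenvalues of this normal matrix are $\sqrt{v-1}$ and $-\sin\theta\pm\mathrm{i}\sqrt{v}\cos\theta$, all of modulus $\sqrt{v-1}$.
So $Z$ is a tilted conference matrix of order $v$.
This recovers Proposition~\ref{prop.known}(b) for $d\equiv3\bmod4$.
\end{example}

In this example, a small multiple of $J-I$ repairs the kernel of $T$ without disturbing the condition on the entries.
The same device works with ordinary Hadamard matrices.
The rank-one blocks in the following proof are familiar from the construction of Bush-type Hadamard matrices~\cite{Kharaghani}.

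\begin{theorem}
\label{thm.square}
If a real Hadamard matrix of order $k\geq2$ exists, then there is a tilted conference matrix of order $d=k^2+1$, and hence a $d\times2d$ ETF.
\end{theorem}

\begin{proof}
Normalize the Hadamard matrix to have columns $\mathbf{1},h_1,\ldots,h_{k-1}$.
Since $k$ is even, the edges of the complete graph on $k$ vertices split into $k-1$ perfect matchings.
Orient the edges arbitrarily, and let $P_1,\ldots,P_{k-1}$ be the resulting skew-symmetric signed permutation matrices.
Put
\[
Z_0:=I\otimes(J-I)-\frac1k(J-I)\otimes J+\frac{\sqrt{k^2-1}}{k}\sum_{j=1}^{k-1}P_j\otimes h_jh_j^\top.
\]
The first two terms are symmetric and the third is skew-symmetric.
Each diagonal block of $Z_0$ is $J-I$.
In every other block, the symmetric part has entries $-1/k$ and the skew-symmetric part has entries $\pm\sqrt{k^2-1}/k$.
So $Z_0$ satisfies the required conditions on its entries.

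The subspaces $\mathbb{R}^k\otimes h_j$ and $\mathbb{R}^k\otimes\mathbf{1}$ are mutually orthogonal and invariant under $Z_0$.
On $\mathbb{R}^k\otimes h_j$, the matrix $Z_0$ acts as $-I+\sqrt{k^2-1}\,P_j$, which is $k$ times an orthogonal matrix.
On $\mathbb{R}^k\otimes\mathbf{1}$, it acts as $(k-1)I-(J-I)=kI-J$.
Therefore $Z_0\mathbf{1}=0$ and $Z_0Z_0^\top=k^2I-J$, and so $\left[\begin{smallmatrix}0&\mathbf{1}^\top\\ \mathbf{1}&Z_0\end{smallmatrix}\right]$ is a tilted conference matrix.
\end{proof}

\section{Products of skew cores}
\label{sec.products}

Throughout this section, $T$ and $T'$ are skew cores of orders $v$ and $w$, and $N$ and $N'$ denote $J-I$ in these two orders.
We abbreviate
\[
a:=v-1,\qquad b:=w-1,\qquad K:=\sqrt{vw-1},
\]
and we note that $K^2=a+bv=b+aw$.
Given angles $\theta_1,\ldots,\theta_4$, put $c_j:=\cos\theta_j$ and $s_j:=\sin\theta_j$, and define
\begin{equation}
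\label{eq.Z}
\begin{split}
Z:={}&c_1c_2\,T\otimes T'+c_1s_2\,T\otimes N'+s_1c_2\,N\otimes T'-s_1s_2\,N\otimes N'\\
&+(c_3T+s_3N)\otimes I+I\otimes(c_4T'+s_4N').
\end{split}
\end{equation}

\begin{theorem}
\label{thm.tilted product}
If $v>w\geq7$, then there are angles for which \eqref{eq.Z} is a tilted conference matrix of order $vw$.
\end{theorem}

This follows from the next two lemmas.
The first converts the problem into four scalar equations.

\begin{lemma}
\label{lem.equations}
The matrix \eqref{eq.Z} is a tilted conference matrix provided
\begin{align}
as_3+bs_4-ab\,s_1s_2&=K,\label{eq.1}\\
bs_2^2+2s_2\cos(\theta_1+\theta_3)&=\frac{v-bs_4^2}{a},\label{eq.2}\\
as_1^2+2s_1\cos(\theta_2+\theta_4)&=\frac{w-as_3^2}{b},\label{eq.3}\\
\Delta:=c_1c_2(s_3+s_4+s_1s_2)+(c_3-c_1s_2)(c_4-s_1c_2)&=0.\label{eq.4}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the symmetric and skew-symmetric parts of $Z$.
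Since $T\otimes T'$ is symmetric,
\[
X+\mathrm{i}Y=(c_1T+\mathrm{i}s_1N)\otimes(c_2T'+\mathrm{i}s_2N')+(s_3N+\mathrm{i}c_3T)\otimes I+I\otimes(s_4N'+\mathrm{i}c_4T').
\]
The supports of these three terms partition the off-diagonal positions, and each term is unimodular on its support.
Thus the conditions on the entries hold for every choice of angles, and in particular
\begin{equation}
\label{eq.trace}
\operatorname{tr}(ZZ^\top)=vw\,K^2.
\end{equation}

By \eqref{eq.core}, the matrices $T$ and $N$ have a common orthonormal eigenbasis.
Their joint eigenvalues are $(0,a)$ on $\mathbf{1}$ and $(\pm\mathrm{i}\sqrt{v},-1)$ on $\mathbf{1}^\perp$, and similarly for $T'$ and $N'$.
So $Z$ is normal, and it suffices to show that each of its eigenvalues $z$ has modulus $K$.
There are four cases.

On $\mathbf{1}\otimes\mathbf{1}$, we have $z=K$ by \eqref{eq.1}.

On $\mathbf{1}^\perp\otimes\mathbf{1}$, put $h:=s_3-bs_1s_2$, so that \eqref{eq.1} reads $ah=K-bs_4$.
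Then
\[
z=(bs_4-h)\pm\mathrm{i}\sqrt{v}\,(c_3+bc_1s_2)=(K-vh)\pm\mathrm{i}\sqrt{v}\,(c_3+bc_1s_2),
\]
and so
\[
\frac{|z|^2-K^2}{v}=\Big[(c_3+bc_1s_2)^2+h^2\Big]+\Big[ah^2-2Kh\Big].
\]
The first bracket equals $1+2bs_2\cos(\theta_1+\theta_3)+b^2s_2^2$.
The second equals
\[
\frac{b^2s_4^2-K^2}{a}=-1-b\cdot\frac{v-bs_4^2}{a}.
\]
Their sum vanishes by \eqref{eq.2}.

On $\mathbf{1}\otimes\mathbf{1}^\perp$, the same computation with the two factors exchanged gives $|z|=K$ by \eqref{eq.3}.

On $\mathbf{1}^\perp\otimes\mathbf{1}^\perp$, there are signs $\varepsilon,\varepsilon'\in\{\pm1\}$ such that
\[
z=-\varepsilon\varepsilon'\sqrt{vw}\,c_1c_2-(s_3+s_4+s_1s_2)+\mathrm{i}\varepsilon\sqrt{v}\,(c_3-c_1s_2)+\mathrm{i}\varepsilon'\sqrt{w}\,(c_4-s_1c_2).
\]
The only part of $|z|^2$ that depends on the signs is $2\varepsilon\varepsilon'\sqrt{vw}\,\Delta$, which vanishes by \eqref{eq.4}.
So all eigenvalues in this case have the same modulus.
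Every other eigenvalue has modulus $K$, and so \eqref{eq.trace} forces this common modulus to be $K$ as well.
\end{proof}

To solve these equations, we use the Poincar\'e--Miranda theorem~\cite{Miranda} in the plane.
It states that two continuous real functions $f$ and $g$ on a rectangle have a common zero whenever $f\leq0$ on the left edge, $f\geq0$ on the right edge, $g\leq0$ on the bottom edge, and $g\geq0$ on the top edge.

\begin{lemma}
\label{lem.solution}
If $v\geq w+4$ and $w\geq7$, then \eqref{eq.1}--\eqref{eq.4} have a real solution.
\end{lemma}

\begin{proof}
We have $b\geq6$ and $a\geq b+4\geq10$.
Since $K^2-b=aw$, the polynomial $p(t):=bt^2-2Kt+1$ has roots $(K\pm\sqrt{aw})/b$.
The larger root exceeds $1$, and the smaller is
\[
\sigma:=\frac{1}{K+\sqrt{aw}}\leq\frac1{\sqrt{76}+\sqrt{70}}<0.06.
\]
Put $\phi:=\arcsin\sigma$ and consider the rectangle
\[
(\theta_4,\gamma)\in[\phi,\pi-\phi]\times[-1,0].
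\]
Here $s_4\in[\sigma,1]$, and so $p(s_4)\leq0$.
The variable $\gamma$ stands in for $\cos(\theta_1+\theta_3)$.
We will define $\theta_1,\theta_2,\theta_3$ as continuous functions on the rectangle, and then find a point where $\gamma=\cos(\theta_1+\theta_3)$ and $\Delta=0$.

\medskip
\noindent\textit{Step 1: the angle $\theta_2$.}
Since $0<(v-bs_4^2)/a\leq1.1$, there is a unique $s_2>0$ with
\begin{equation}
\label{eq.2'}
bs_2^2+2\gamma s_2=\frac{v-bs_4^2}{a},
\end{equation}
and it varies continuously.
Put $y:=\sqrt{b}\,s_2$.
Then $6s_2^2\leq y^2\leq1.1+2s_2$, which gives
\begin{equation}
\label{eq.ybound}
s_2<0.63,\qquad y^2<2.36.
\end{equation}
Take $c_2:=\sqrt{1-s_2^2}$, and abbreviate $\gamma':=\cos(\theta_2+\theta_4)$ and $L:=K-bs_4$.

\medskip
\noindent\textit{Step 2: the angles $\theta_1$ and $\theta_3$.}
Equation \eqref{eq.1} prescribes $s_3=L/a+bs_1s_2$.
Substitute this into \eqref{eq.3} and use $L^2-aw=b\,p(s_4)$ to get
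\begin{equation}
\label{eq.quadratic}
a(1+y^2)s_1^2+2(\gamma'+Ls_2)s_1+\frac{p(s_4)}{a}=0.
\end{equation}
The constant term is at most $0$, so the roots are real.
Let $s_1$ be the smaller root.
Then $s_1\leq0$, both $s_1$ and $s_3$ vary continuously, and \eqref{eq.1} and \eqref{eq.3} hold.
Rearranging \eqref{eq.3} and completing the square gives
\[
s_1^2+s_3^2=\frac{w}{a}-(b-1)s_1^2-\frac{2b}{a}\gamma's_1\leq\frac{w}{a}+\frac{b^2}{(b-1)a^2}<\frac{w+1}{a}<1,
\]
where we used $(b-1)a\geq(b-1)(b+4)>b^2$.
We may therefore take
\[
c_1:=\sqrt{1-s_1^2},\qquad c_3:=-\sqrt{1-s_3^2}.
\]
The inequality $s_1^2+s_3^2<1$ also gives $|s_1s_3|<|c_1c_3|$, and so
\[
-1\leq\cos(\theta_1+\theta_3)=c_1c_3-s_1s_3<0.
\]
Thus $g:=\gamma-\cos(\theta_1+\theta_3)$ is at most $0$ on the edge $\gamma=-1$ and is positive on the edge $\gamma=0$.

\medskip
\noindent\textit{Step 3: the sign of $\Delta$ on the other two edges.}
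On both edges, $s_4=\sigma$.
Hence $p(s_4)=0$, $L=\sqrt{aw}$, and $|c_4|>0.99$.
Since $b\sigma^2<b/K^2<1$ and $\gamma\leq0$, equation \eqref{eq.2'} gives $y\geq1$.
It follows that $Ls_2=y\sqrt{aw/b}>1\geq|\gamma'|$.
So the nonzero root of \eqref{eq.quadratic} is the smaller one, and
\begin{equation}
\label{eq.edge}
s_1=-\frac{2(\gamma'+Ls_2)}{a(1+y^2)}<0,
\qquad
s_3=-\sqrt{\frac wa}\cdot\frac{y^2-1}{y^2+1}-\gamma'\cdot\frac{\sqrt b}{a}\cdot\frac{2y}{1+y^2}.
\end{equation}
The first term of $s_3$ lies in $[-0.41,0]$ by \eqref{eq.ybound}.
The second has the sign of $-\gamma'$, and its modulus is at most $\sqrt{b}/(b+4)\leq\frac14$.

First suppose $\theta_4=\phi$, so that $c_4>0.99$.
Then $-0.66\leq s_3\leq0.25$, and so $c_3<-0.75$.
Since $s_1<0$ and $c_1,c_2,s_2>0$, we have
\[
s_3+s_4+s_1s_2<0.31,\qquad c_3-c_1s_2<-0.75,\qquad c_4-s_1c_2>0.99.
\]
Hence $\Delta<0.31-0.75\cdot0.99<0$.

Now suppose $\theta_4=\pi-\phi$, so that $c_4<-0.99$.
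Then $\gamma'=c_2c_4-s_2s_4<0$.
This gives $-0.41\leq s_3\leq0.25$, and so $c_3<-0.9$.
By \eqref{eq.edge}, it also gives
\[
|s_1|\leq\sqrt{\frac{w}{ab}}\cdot\frac{2y}{1+y^2}\leq\sqrt{\frac{7}{60}}<0.35.
\]
Consequently,
\begin{align*}
c_1c_2(s_3+s_4+s_1s_2)&\geq-0.41-0.35\,c_1s_2,\\
(c_3-c_1s_2)(c_4-s_1c_2)=(|c_3|+c_1s_2)(|c_4|-|s_1|c_2)&\geq0.64\,(0.9+c_1s_2).
\end{align*}
Adding these gives $\Delta>0$.

\medskip
By the Poincar\'e--Miranda theorem, $\Delta$ and $g$ have a common zero.
At this point \eqref{eq.4} holds, and \eqref{eq.2'} becomes \eqref{eq.2}.
Equations \eqref{eq.1} and \eqref{eq.3} hold throughout the rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tilted product}]
Both $v$ and $w$ are congruent to $3\bmod4$, so $v>w$ implies $v\geq w+4$.
Apply Lemmas~\ref{lem.solution} and~\ref{lem.equations}.
\end{proof}

The equations are polynomial in the $c_j$ and $s_j$ with real algebraic coefficients, so the solution may be taken to be algebraic.
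It depends only on $v$ and $w$, and not on the choice of cores.

\begin{example}
Take the Paley cores of orders $v=11$ and $w=7$.
With $c_1,c_2,s_4>0$ and $c_3<0$, one solution is approximately
\[
s_1=-0.245,\qquad s_2=0.494,\qquad s_3=-0.454,\qquad c_4=0.047.
\]
Doubling the exact solution gives a $77\times154$ ETF.
These decimals are for illustration, and no proof depends on them.
\end{example}

\section{Consequences}
\label{sec.consequences}

\begin{proof}[Proof of Theorem~\ref{thm.product}]
We may assume $v\geq w$.
If $w=3$, use Proposition~\ref{prop.known}(d).
If $v>w\geq7$, combine Theorems~\ref{thm.tilted product} and~\ref{thm.doubling}.

If $v=w$, take a skew core $T$ of order $v$ and form Belevitch's product
\[
Q:=T\otimes T+I\otimes J-J\otimes I.
\]
This matrix is symmetric with zero diagonal and entries $\pm1$ elsewhere.
By \eqref{eq.core}, it satisfies $Q\mathbf{1}=0$ and $Q^2=v^2I-J$.
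So $\left[\begin{smallmatrix}0&\mathbf{1}^\top\\ \mathbf{1}&Q\end{smallmatrix}\right]$ is a conference matrix of order $v^2+1$, and Proposition~\ref{prop.known}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Each $d$ falls into one of four cases.
\begin{itemize}
\item[(i)]
$d$ is even.
Conjecture~\ref{conj.conf}(a) supplies a conference matrix of order $2d$, and Proposition~\ref{prop.known}(a) applies.
\item[(ii)]
$d\equiv3\bmod4$.
Conjecture~\ref{conj.conf}(a) supplies one of order $d+1$, and Proposition~\ref{prop.known}(b) applies.
\item[(iii)]
$d\equiv1\bmod4$ and $d$ has a prime factor $w\equiv3\bmod4$.
Then $v:=d/w\equiv3\bmod4$.
Conjecture~\ref{conj.conf}(a) supplies skew Hadamard matrices of orders $v+1$ and $w+1$, and Theorem~\ref{thm.product} applies.
\item[(iv)]
Every prime factor of $d$ is congruent to $1\bmod4$.
Then $d+1\equiv2\bmod4$ and $d$ is a sum of two squares.
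Conjecture~\ref{conj.conf}(b) supplies a conference matrix of order $d+1$, and Proposition~\ref{prop.known}(b) applies.
\end{itemize}
Only case (iv) uses Conjecture~\ref{conj.conf}(b).
The integers in this case have density zero, since the reciprocals of the primes congruent to $3\bmod4$ have a divergent sum.
\end{proof}

The \textit{medium $d\times2d$ conjecture} of~\cite{IJM} asks for a $2$-circulant ETF in every dimension.
Our construction gives a new unconditional infinite family of these.

\begin{corollary}
\label{cor.circ}
If $p$ and $q$ are distinct primes, both at least $7$ and congruent to $3\bmod4$, then there is a $2$-circulant $pq\times2pq$ ETF.
\end{corollary}

\begin{proof}
Use the circulant Paley cores in Theorem~\ref{thm.tilted product}.
After reindexing by the Chinese remainder theorem, \eqref{eq.Z} is circulant, and so Theorem~\ref{thm.doubling} applies.
\end{proof}

The table in~\cite{IJM} lists four dimensions $d\leq150$ in which existence was known only through a computer certificate, namely $77$, $93$, $105$, and $133$.
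Glazyrin~\cite{Glazyrin} constructed ETFs in dimensions $93$ and $105$.
Corollary~\ref{cor.circ} treats $77=7\cdot11$ and $133=7\cdot19$.
The known conference matrices take us considerably further.

\begin{corollary}
A complex $d\times2d$ ETF exists for every $d\leq354$, except possibly for $d\in\{185,305,325\}$.
\end{corollary}

\begin{proof}
Skew Hadamard matrices of order $4k$ are known for all $k<89$; see~\cite[Section~7]{IJM} and the references there.
This covers cases (ii) and (iii) above for $d\leq354$.

In case (iv), the dimension $d=1$ is trivial, and prime powers are covered by Paley's matrices.
The other dimensions are $65$, $85$, $145$, $205$, $221$, $265$, and the three exceptions.
For $d=65$, apply Proposition~\ref{prop.known}(b) to Gritsenko's conference matrix of order $66$~\cite{Gritsenko}.
For $d\in\{85,145,205,265\}$, the number $2d-1$ is a prime power, so Proposition~\ref{prop.known}(a) applies.
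For $d=221$, apply Proposition~\ref{prop.known}(a) to Mathon's conference matrix of order $442$~\cite{Mathon}.

Finally, an even $d\leq354$ has $d/2<185$, so Proposition~\ref{prop.known}(c) and induction finish the proof.
\end{proof}

To our knowledge, existence itself is new in dimensions such as $209$, $253$, $329$, and $341$.

\section{Discussion}
\label{sec.discussion}

We have shown that a counterexample to the $d\times2d$ conjecture would also refute the conference matrix conjecture.
Specifically, a counterexample in dimension $d$ would force some admissible order at most $2d$ to have no conference matrix.
Both conjectures remain unproved here, and three questions suggest themselves.

First, does the skew Hadamard conjecture suffice on its own?
What remains are the dimensions whose prime factors are all congruent to $1\bmod4$.
For $k$ even, $k^2+1$ is such a dimension, and so Theorem~\ref{thm.square} shows that infinitely many of them can be reached without symmetric conference matrices.

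Second, can Theorem~\ref{thm.product} be extended to cores of symmetric conference matrices, or to more than two factors?
Two symmetric factors would already settle $d=185$, $305$, and $325$.
A version with arbitrarily many factors of either type would prove Conjecture~\ref{conj.etf} outright, since Paley's construction supplies a core for each odd prime.

Third, is there a circulant tilted conference matrix of every odd order $d$?
Such a matrix is specified by $(d-1)/2$ angles, and orthogonality imposes equally many conditions.
Benoist~\cite{Benoist} solved a similar square system in every odd order by symplectic topology; see also~\cite{FI26}.
His argument rests on an intersection theorem for unitary maps.
Our system involves the discrete cosine and sine transforms separately, and we do not know an intersection theorem that applies to it.

\end{document}
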